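# Phase diagram of KD₂PO₄ type ferroelectrics under shear stress σ₆ beyond the cluster approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proton ordering model with piezoelectric coupling to the shear strain is studied on its actual three-dimensional lattice, with no approximation for the short-range interactions. For weak long-range and piezoelectric couplings and dilute ionized configurations, we prove an asymptotically exact formula for the thermodynamic potential. It contains a logarithmically large term that the four-particle cluster approximation omits. First order transitions are proved to exist, with and without the stress $\sigma_6$. The limiting $T_C$–$\sigma_6$ diagram is Y-shaped below an explicit tricritical threshold, and its triple and critical points are found in closed form. In the same limit the cluster approximation gives a continuous transition and no Y.

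## 1 Introduction

Since the work of Slater [1] and Takagi [2], the transition in crystals of the KH₂PO₄ family has been described as an ordering of hydrogens on a diamond-type network of bonds. A long-range interaction was later added as a mean field [3]. The three-dimensional model has not been solved. Its thermodynamics is usually calculated in the four-particle cluster approximation, which treats the network as a tree.

Stasyuk, Levitskii, Zachek, Moina and Duda [4] coupled this model to the strain $\varepsilon_6$ and solved the cluster equations numerically for one set of parameters. They obtained a Y-shaped $T_C$–$\sigma_6$ diagram, with two first order lines ending at critical points. Later studies of the longitudinal field, the piezoelectric properties and the electrocaloric effect [5–7] use the same approximation.

The known exact results assume the strict ice rule and no strain. Lieb [8] solved the planar model, and Nagle [9] proved that the transition is discontinuous without a restriction to the plane. Jaubert, Chalker, Holdsworth and Moessner [10] showed that at the Slater temperature the three-dimensional free energy does not depend on polarization. They noted that small corrections can therefore produce a transition of either order. Powell [11] treated ionized configurations near the related Kasteleyn transition by scaling theory and simulation, including logarithmic corrections. We know of no derivation of the stress diagram that controls the error of the cluster approximation.

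In this paper we give such a derivation in the weak coupling limit. The main step is Theorem 1, which gives the short-range free energy at fixed polarization. Theorems 2 and 3 then give the thermodynamic potential and the phase diagram.

The stochastic character of the transfer matrix at the Slater point is taken from [10]. Writing a free energy as a control problem follows [12], and the use of local equilibrium follows the idea of [13]. Logarithms caused by planar recurrence are familiar from the exclusion process [14].

## 2 The crystal Hamiltonian

The PO₄ groups form layers $l\in\mathbb Z$ perpendicular to the $c$ axis, each a translate of $\mathbb Z^2$. A group at position $x$ in layer $l$ is bonded to the groups at $x\pm e_l/2$ in layer $l+1$. Here $e_l=(1,0)$ for even $l$ and $e_l=(0,1)$ for odd $l$. This is the diamond lattice, and its two sublattices are the even and odd layers.

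Each bond carries a spin $\pm1$. The bonds 1, 3 of a group lie on one side of its layer, and the bonds 2, 4 on the other. The energies $E$ of a group are those of [4], with $k_B=1$:

| Configuration | Spins | Energy |
|---|---|---|
| up, down | all equal to $\pm1$ | $\mp\delta_{s6}\varepsilon_6$ |
| lateral | $\sigma_3=-\sigma_1,\ \sigma_4=-\sigma_2$ | $\varepsilon+\delta_{a6}\varepsilon_6\sigma_1\sigma_2$ |
| single-ionized | sum equal to $\pm2$ | $w\pm\delta_{16}\varepsilon_6$ |
| double-ionized | $+-+-$, $-+-+$ | $w_1$ |

We assume $2w\le w_1\le\infty$ and no electric field. A primitive cell contains two groups and four bonds. As in [4], it has the further energy

$$\tfrac12c\,\varepsilon_6^2-\bar v\sigma_6\varepsilon_6+2\nu_c\eta^2-(\nu_c\eta-\psi_6\varepsilon_6)\sum_{f=1}^4\sigma_f .$$

Here $\bar v$ is the cell volume, $c=\bar v c_{66}^{E0}$, $\nu_c\ge0$ is the long-range coupling, and $\eta$ is the mean-field parameter.

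A *state* is a translation invariant probability measure on spin configurations. Brackets $\langle\cdot\rangle$ denote expectation averaged over the two sublattices, and $\|f\|^2=\langle f^2\rangle$. Let $h$ be the entropy per group, which is upper semicontinuous in the state. Put

$$\Psi=h-\langle E\rangle/T,\qquad \varphi(m,\varepsilon_6)=\max\{\Psi:\ \text{the mean spin is }m\}.$$

By the variational principle [15], the infinite-volume free energy with free boundaries is the minimum over states of energy minus $Th$. Minimizing also over $\eta$ sets $\eta=m$. The exact thermodynamic potential per cell is therefore

$$g(T,\sigma_6)=\min_{m,\varepsilon_6}\Big[\tfrac12c\,\varepsilon_6^2-\bar v\sigma_6\varepsilon_6-2\nu_cm^2+4\psi_6\varepsilon_6m-2T\varphi(m,\varepsilon_6)\Big].\tag{2.1}$$

The minimizers are the *equilibrium* values, and two different minimizers signal a first order transition. Their graph over $(T,\sigma_6)$ is closed, by semicontinuity.

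Reversing all spins and reflecting the first coordinate changes the signs of $m$ and $\varepsilon_6$. Hence the phase diagram is symmetric in $\sigma_6$.

We use the notation

$$b=e^{-w/T},\quad d=e^{-w_1/T},\quad \tau=\ln2-\frac{\varepsilon}{T},\quad L=\ln\frac1\tau,\quad B=\frac{\tau^2L}{4\pi},\quad u=1-m^2 .$$

The Slater point is $\tau=0$. In Sections 3 and 4 we let $\tau\downarrow0$ with

$$0<b=O(B),\qquad d\le b^2,\qquad (|\delta_{s6}|+|\delta_{a6}|+|\delta_{16}|)\,|\varepsilon_6|/T=O(\tau).\tag{2.2}$$

## 3 Entropy and correlations of the deuteron subsystem

For a group $x$, write the spins on its upper bonds, in the directions $\pm e_l/2$, as $S_x\pm\xi_x$. Then $S_x,\xi_x\in\{0,\pm1\}$ and $\xi_x^2=1-S_x^2$.

Let $R_x$ be the half-sum of the two lower spins and put $\chi_x=S_x-R_x$. The group is ionized exactly when $\chi_x\ne0$. We have

$$S=R+\chi,\qquad R=PS+Q\xi ,\tag{3.1}$$

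where $P$ takes the half-sum and $Q$ the half-difference over the two lower neighbours. In any state $\langle S\rangle=\langle R\rangle=m$, so $\langle\chi\rangle=0$.

Order the variables layer by layer. Within a layer, list all the $S_x$ first and then all the $\xi_x$, each in lexicographic order. By the chain rule, $h$ is the sum of the mean conditional entropies of $S_x$ and $\xi_x$ given the preceding variables.

Let $\pi_x$ be the conditional law of $\chi_x$, and let $\theta_x$ be the conditional mean of $\xi_x$. Put

$$\zeta=\xi-\theta,\qquad q=\langle\xi^2\rangle,\qquad r=\langle\mathbf 1_{\chi\ne0}\rangle .$$

The $\zeta_x$ are martingale differences with conditional variances $\xi_x^2-\theta_x^2$. Also $\theta_x=\theta_x\xi_x^2$.

The conditional entropy of $\xi_x$ is $\xi_x^2\ln2-k(\theta_x)$, where $k(\theta)\ge\theta^2/2$ and $k(\theta)=\theta^2/2+O(\theta^4)$. Combining the terms $\ln 2$ with the energies gives

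$$\Psi=\frac{\delta_{s6}\varepsilon_6m}{T}+\tau q-\langle k(\theta)\rangle+D+O(\tau r+\tau\|\theta\|),\qquad D=\Big\langle\sum_j\pi(j)\ln\frac{\omega(j)}{\pi(j)}\Big\rangle ,\tag{3.2}$$

with $\omega(0)=1$, $\omega(\pm1)=b(1\mp R)$ and $\omega(\pm2)=d$.

The strain terms in (3.2) arise as follows. The probabilities of the up and down configurations differ by $m+O(r)$. The lateral splitting is $\xi_x$ times a bounded function of earlier variables, so it contributes $O(\tau\|\theta\|)$. The single-ionized splitting contributes $O(\tau r)$.

Since $\langle\chi\rangle=0$, Jensen's inequality gives, for all real $\alpha$ and $\lambda$,

$$D+\alpha r\le e^\alpha\big[b(1-m)e^\lambda+b(1+m)e^{-\lambda}+d\,e^{2|\lambda|}\big].\tag{3.3}$$

Take first $\alpha=1$, $\lambda=0$. Then take $\alpha=0$, $e^{2\lambda}=(1+m+\sqrt b)/(1-m+\sqrt b)$. This yields

$$D+r\le O(b),\qquad D\le2b\sqrt u+O(b^{5/4}).\tag{3.4}$$

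To calculate $q$, we introduce

$$n=\lfloor\tau^{-1}L^{-3/4}\rfloor,\qquad K_j=\sum_{i<j}P^iQ,\qquad K=K_n .$$

Let $\Gamma$ be the part of the kernel $(K^\dagger K)_{xy}$ for which $y$ lies in a layer strictly below $x$, and put $\Phi=\Gamma\zeta$.

For an invariant kernel $M$, let $\|M\|^2=\operatorname{tr}MM^\dagger$, with the trace taken per group. Our kernels are symmetric under the lattice map that exchanges the two coordinates and the two sublattices. Hence $\|M\zeta\|=\|M\|\,\|\zeta\|$.

The Azuma–Hoeffding inequality states that

$$\Pr(|(M\zeta)_x|>y)\le2e^{-y^2/2\|M\|^2}.\tag{3.5}$$

In particular, the $L^4$ norm of $(M\zeta)_x$ is $O(\|M\|)$.

**Lemma 1.** *Let $p_j=\|P^j\|^2$.*

*(a) $p_j=2/(\pi j)+O(j^{-2})$ and $\|K_j\|^2=1-p_j$.*

*(b) Each block of $K^\dagger K$ between two layers has a Fourier multiplier of modulus at most 2. The absolute row sums of $K^\dagger K$ are $O(n)$.*

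*(c) $\|\Gamma\|^2=(2/\pi)L+o(L)$.*

*Proof.* A row of $P^j$ is a product of two binomial distributions. Therefore $p_j=\alpha_{\lfloor j/2\rfloor}\alpha_{\lceil j/2\rceil}$ with $\alpha_i=4^{-i}\binom{2i}{i}$, and Stirling's formula applies.

Within a layer, $P$ and $Q$ have multipliers of modulus $c_i=\cos(k_i/2)$ and $|s_i|=|\sin(k_i/2)|$, for $k\in[-\pi,\pi]^2$. The index $i$ alternates from layer to layer. Thus $PP^\dagger+QQ^\dagger=1$, and the sum for $\|K_j\|^2$ telescopes. This proves (a).

The squared multipliers of $P^jQ$, summed over $j\ge0$, give $s_1^2(1+c_2^2)/(1-c_1^2c_2^2)\le2$, or the same with the indices exchanged. The Cauchy–Schwarz inequality gives the first claim in (b). The kernel $P^jQ$ is a difference of neighbouring binomial distributions, so its absolute row and column sums are $O((j+1)^{-1/2})$. Those of $K$ are then $O(\sqrt n)$, which gives the second claim.

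For (c), use $\|K^\dagger K\|=\|KK^\dagger\|$. By telescoping, the part of $KK^\dagger$ that connects layers at distance $j$, with $0\le j<n$, is

$$P^j\big(1-P^{n-j}P^{\dagger\,n-j}\big)$$

or its adjoint. Its squared norm lies between $p_j-2p_n$ and $p_j$. Since $np_n=O(1)$,

$$\|K^\dagger K\|^2=2\sum_{j<n}p_j+O(1)=\frac4\pi\ln n+O(1).$$

The same-layer block contributes $O(1)$ by (b), and $\Gamma$ carries half of the rest. ∎

**Lemma 2.** *Put $Z=S-m-K\zeta$ and $\Psi'=\Psi-\delta_{s6}\varepsilon_6m/T-\tau u/2$. In every state,*

$$\Psi'=-\tau\langle\theta\Phi\rangle-\langle k(\theta)\rangle-\frac\tau2\|Z\|^2+D+O\big(\tau\|\theta\|+rL^{-1/4}+\tau^2L^{3/4}\big).\tag{3.6}$$

*Proof.* Iterating (3.1) gives

$$Z=K\theta+X+(P^nS-m),\qquad X=\sum_{j<n}P^j\chi .$$

With $A=K\zeta$ we have

$$1-q=\langle S^2\rangle=m^2+(1-p_n)(q-\|\theta\|^2)+2\langle AZ\rangle+\|Z\|^2 .\tag{3.7}$$

We evaluate the three contributions to $\langle AZ\rangle$.

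First, $(P^nS)_x$ precedes every $\zeta_y$ occurring in $A_x$. Hence $\langle A(P^nS-m)\rangle=0$.

Second, $\langle A\,K\theta\rangle=\langle\theta\,K^\dagger K\zeta\rangle$ by stationarity. The mean of $\theta_x\zeta_y$ vanishes unless $y$ precedes $x$. By Lemma 1(b), the terms with $y$ in the layer of $x$ contribute $O(\|\theta\|)$. Hence $\langle A\,K\theta\rangle=\langle\theta\Phi\rangle+O(\|\theta\|)$.

Third, split according to whether $|A_x|\le4\sqrt L$. By (3.5), $\mathbb E|A_x\chi_y|=O(r\sqrt L+\tau^4)$. Hence $\langle AX\rangle=O(nr\sqrt L+n\tau^4)$.

Now solve (3.7) for $2q$ and insert the result in (3.2). The stated error follows from $\tau n\le L^{-3/4}$ and $\tau p_n=O(\tau^2L^{3/4})$. ∎

Let $N=\lfloor L^{1/8}\rfloor$. Let $\mathcal H_x$ be the σ-field generated by $S_y,\xi_y$ for all $y$ at least $N$ layers below $x$. Put $q_0=u/2$ and $f=\xi^2-q_0$.

**Lemma 3.** *Suppose that $\|\theta\|+\|Z\|\to0$ along a sequence of states with $\tau\to0$. Then $\mathbb E[f_x|\mathcal H_x]\to0$ in $L^2$, and*

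$$\frac{\tau^2}{2}\langle\xi^2\Phi^2\rangle=Bu^2+o(B).\tag{3.8}$$

*Proof.* Fix $x_0$ and put $W=\mathbb E[f_{x_0}|\mathcal H_{x_0}]$, so that $|W|\le1$. Take any subsequence along which $a(x)=\lim\mathbb E[Wf_x]$ exists for all $x$. Since $a(x_0)=\lim\mathbb EW^2$, it suffices to prove $a\equiv0$.

Fix $x$ and $j$. By Lemma 1(a), $S_x$ differs from $m+(K_j\zeta)_x$ by $O(\sqrt{p_j})+o(1)$ in $L^2$. For small $\tau$, $W$ is determined before all the $\zeta_y$ in this finite sum. Therefore

$$\mathbb E[W(1-\xi_x^2)]=m^2\,\mathbb EW+\sum_y(K_j)_{xy}^2\,\mathbb E[W\xi_y^2]+O(\sqrt{p_j})+o(1).$$

Let $\tau\to0$ and then $j\to\infty$. Using $1-m^2=2q_0$, we obtain

$$a(x)=-\sum_yH_{xy}\,a(y),\qquad H_{xy}=(K_\infty)_{xy}^2 .$$

The kernel $H$ is stochastic. If $y$ is a lower neighbour of $x$ and $z$ is a lower neighbour of $y$, then $H_{xy}=H_{yz}=1/4$ and $H_{xz}=1/16$.

Let $M=\sup|a|$ and $\delta>0$. After a possible change of sign, choose $x$ with $a(x)>M-\delta$. The equation at $x$ forces $a(y)<-M+4\delta$ and $a(z)<-M+16\delta$. The equation at $y$ then forces $a(z)>M-16\delta$. Thus $M<16\delta$ for every $\delta$, and $M=0$.

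For (3.8), let $\Phi_x^{\rm far}$ consist of the terms of $\Phi_x$ from at least $N$ layers below $x$. It is $\mathcal H_x$-measurable, with $L^4$ norm $O(\sqrt L)$. By Lemma 1(b),

$$\|\Phi-\Phi^{\rm far}\|^2=O(N)=o(L).$$

The first assertion now gives $\langle f\Phi^2\rangle=o(L)$ and $q-q_0\to0$. Hence

$$\langle\xi^2\Phi^2\rangle=q_0^2\|\Gamma\|^2+o(L)=\frac{u^2L}{2\pi}+o(L).\qquad∎$$

## 4 Free energy of the deuteron subsystem

**Theorem 1.** *Under the conditions (2.2),*

$$\boxed{\ \varphi(m,\varepsilon_6)=\frac{\delta_{s6}\varepsilon_6m}{T}+\frac{\tau}{2}(1-m^2)+\frac{\tau^2\ln(1/\tau)}{4\pi}(1-m^2)^2+2b\sqrt{1-m^2}+o(B).\ }\tag{4.1}$$

*The upper bound is uniform for $|m|\le1$. The lower bound is uniform on compact subsets of $(-1,1)$.*

*Proof of the upper bound.* We have $\|\Phi\|^2=O(L)$. So (3.4) and (3.6) imply

$$\Psi'\le O(B)-\tfrac14\|\theta\|^2-\tfrac12\tau\|Z\|^2-\tfrac12r .$$

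It suffices to consider states with $\Psi'\ge-O(B)$. For these,

$$\|\theta\|^2+\tau\|Z\|^2+r=O(B).\tag{4.2}$$

The error in (3.6) is then $o(B)$, and Lemma 3 applies. Because $\theta=\theta\xi^2$,

$$-\tau\theta\Phi-\tfrac12\theta^2=\tfrac12\tau^2\xi^2\Phi^2-\tfrac12(\theta+\tau\xi^2\Phi)^2 .\tag{4.3}$$

Together with (3.4) and (3.8), this gives $\Psi'\le Bu^2+2b\sqrt u+o(B)$. ∎

*Proof of the lower bound.* By (4.3), a good trial state should have $\theta\approx-\tau\xi^2\Phi$. It must also keep the long-wave fluctuations in $Z$ small. We achieve both by making $\theta$ a sum of antisymmetric pair terms.

Let $\Pi$ be the uniform distribution on $\{z\in\mathbb Z^2:|z|_\infty\le\sqrt n\}$. It also denotes the corresponding convolution within a layer. Put $\rho=b/\sqrt u$ and $\tilde\Phi=\Gamma\xi$. Generate each layer from the lower ones in two steps.

1. Choose the $\chi_x$ independently, with $\pi_x(\pm1)=\rho(1\mp R_x)(1\pm m)$ and $\pi_x(\pm2)=0$.
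2. Where $S_x=0$, choose $\xi_x=\pm1$ independently, with mean

$$\theta_x=\sum_z\Pi(z)J^z_x,\qquad J_x^z=-\frac{\tau}{q_0}\,\xi_x^2\,\xi_{x+z}^2\,(\tilde\Phi_x-\tilde\Phi_{x+z}).\tag{4.4}$$

By Lemma 1(b), $\sup|\theta|=O(\tau n)=O(L^{-3/4})$, so these are valid probabilities.

The rules have finite range and commute with the lattice translations. Start from uniform spins, average over the starting layer, and take a weak limit. This gives a state with exactly these conditional laws. The conditional mean of $\chi_x$ is $2\rho(m-R_x)$, so $\langle\chi\rangle=0$ shows that the mean spin is $m$.

*The term $D$.* We have $\ln[\omega(\pm1)/\pi(\pm1)]=\mp\operatorname{artanh}m$. These terms cancel because $\langle\chi\rangle=0$. The remaining term gives

$$D=r+O(b^2),\qquad r=2\rho u=2b\sqrt u .\tag{4.5}$$

*The size of $\theta$.* We have $\|\theta\|=O(\tau\|\tilde\Phi\|)$ and $\|\tilde\Phi-\Phi\|=\|\Gamma\theta\|=O(n\|\theta\|)$. Since $\tau n\to0$, it follows that

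$$\|\theta\|=O(\tau\sqrt L),\qquad\|J^z\|=O(\tau\sqrt L),\qquad\|\tilde\Phi-\Phi\|=o(1).\tag{4.6}$$

*The size of $Z$.* Put $\lambda=1-2\rho$ and $\chi'=\chi-2\rho(m-R)$. The $\chi'_x$ are mutually orthogonal, with variances at most $4\rho$. From (3.1),

$$Z=\Big(\sum_{j\ge0}\lambda^{j+1}P^jQ-K\Big)\zeta+\sum_{j\ge0}\lambda^jP^j\chi'+\sum_{j\ge0}\lambda^{j+1}P^jQ\,\theta .$$

The first term has squared norm at most $(2\rho n)^2+p_n=O(\tau L^{3/4})$.

The second has squared norm at most $4\rho\sum_j\lambda^{2j}p_j=O(\rho\ln(1/\rho))=O(\tau^2L^2)$.

For the third, the identity $J_x^{-z}=-J^z_{x-z}$ gives

$$\theta_x=\tfrac12\sum_z\Pi(z)\,(J^z_x-J^z_{x-z}).$$

The difference operator here has a multiplier of modulus at most $|k||z|$. The moduli of the multipliers of $P^jQ$ have a sum bounded by

$$\max(|s_1|,|s_2|)\sum_{j\ge0}(c_1c_2)^{\lfloor j/2\rfloor}=O(1/|k|).$$

The composed operator thus has a summable kernel and norm $O(|z|)=O(\sqrt n)$ on $\ell^2$. By the spectral theorem, the same bound holds on stationary fields. The third term therefore has squared norm $O(n\tau^2L)=O(\tau L^{1/4})$.

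Altogether $\tau\|Z\|^2=o(B)$, and Lemma 3 applies to the trial state.

*Comparison of $\theta$ with $-\tau\xi^2\Phi$.* By (4.4) and (4.6), up to $o(\tau)$ in $L^2$,

$$\theta+\tau\xi^2\Phi=-\frac{\tau}{q_0}\,\xi^2\big[\Phi\,\Pi f-\Pi(f\Phi)-q_0\Pi\Phi\big].\tag{4.7}$$

The kernel $\Gamma$ has fewer than $n$ blocks, each with multiplier at most 2. Hence $\|\Pi\Phi\|^2\le4n\sum_z\Pi(z)^2=O(1)$.

Let $x,x'$ lie in one layer with $|x-x'|_\infty>2N$. Their sets of ancestors in the last $N$ layers are disjoint and contain $O(N^3)$ groups.

Given $\mathcal H_x$, couple the evolution on these groups with the evolution that has $\chi=\theta=0$. The coupling fails with probability $O(N^3(b+L^{-3/4}))=o(1)$. In the latter evolution the two sets are independent. Hence

$$\mathbb E[f_xf_{x'}|\mathcal H_x]=\mathbb E[f_x|\mathcal H_x]\,\mathbb E[f_{x'}|\mathcal H_x]+o(1).$$

By Lemma 3, this tends to zero in $L^2$, uniformly over such pairs. The remaining pairs have weight $O(N^2/n)$ under $\Pi\otimes\Pi$.

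Expanding the squares now gives

$$\|\Pi f\|\to0,\qquad\|\Pi(f\Phi^{\rm far})\|^2=o(L).$$

In the second estimate we used the $L^4$ bound on $\Phi^{\rm far}$, and we may replace $\Phi^{\rm far}$ by $\Phi$. Since $\Pi f$ is bounded, it also tends to zero in $L^4$, so $\|\Phi\,\Pi f\|^2=o(L)$.

Thus (4.7) has squared norm $o(B)$. Finally, $\langle k(\theta)\rangle=\|\theta\|^2/2+o(B)$ because $\sup|\theta|\to0$. Substituting (3.8), (4.3) and (4.5) into (3.6) gives $\Psi'=Bu^2+2b\sqrt u+o(B)$. ∎

## 5 Influence of stress σ₆ on the phase transition

Define

$$G=2\delta_{s6}-4\psi_6,\qquad\tilde\nu=\nu_c+\frac{G^2}{4c},\qquad T_1=\frac{\varepsilon+2\tilde\nu}{\ln2},\qquad\kappa=\frac{2\tilde\nu}{T_1}.$$

Then $\kappa$ is the value of $\tau$ at $T_1$. Put $B_1=\kappa^2\ln(1/\kappa)/4\pi$.

Fix $\varepsilon>0$ and the four deformation potentials, with $G\ne0$. By the *weak coupling limit* we mean

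$$c\to\infty,\qquad\nu_cc=O(1),\qquad e^{-w/T_1}/B_1\to\gamma\in(0,\infty).\tag{5.1}$$

After rescaling the strain, this is the same as weakening the couplings at fixed stiffness. The parameter $\kappa$ is of order $1/c$.

Introduce a reduced temperature $t$ and a reduced stress $s$ by

$$T=T_1\Big(1+\frac{2B_1}{\ln2}\,t\Big),\qquad\bar v\sigma_6=\frac{2cT_1B_1}{G}\,s ,\tag{5.2}$$

and let

$$F(m)=-t(1-m^2)-(1-m^2)^2-2\gamma\sqrt{1-m^2}-sm .\tag{5.3}$$

**Theorem 2.** *In the limit (5.1), uniformly for bounded $t$ and $s$,*

$$g=-\frac{(\bar v\sigma_6)^2}{2c}-2\tilde\nu+2T_1B_1\Big[\min_{|m|\le1}F(m)+o(1)\Big].$$

*If $(t,s)$ converges, every limit point of the equilibrium values of $m$ minimizes the limiting $F$. In equilibrium, $c\varepsilon_6=Gm+o(1)$, and the entropy per group is $\frac12(1-m^2)\ln2+o(1)$.*

*Proof.* The function $T\varphi$ is Lipschitz in $\varepsilon_6$ with a fixed constant, and $\bar v\sigma_6\to0$. So a minimizer of (2.1) has $\varepsilon_6=O(1/c)=O(\kappa)$. For bounded $t$ we also have $\tau=\kappa+O(B_1)$, $B/B_1\to1$ and $b/B_1\to\gamma$. Thus (2.2) holds.

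Insert (4.1) in (2.1) and use $T\tau-2\tilde\nu=2T_1B_1t$. The bracket in (2.1) becomes

$$\frac c2\Big(\varepsilon_6-\frac{Gm+\bar v\sigma_6}{c}\Big)^2-\frac{(\bar v\sigma_6)^2}{2c}-2\tilde\nu+2T_1B_1\,[F(m)+o(1)].$$

This expression is a lower bound uniformly in $m$, and an equality uniformly on compact subsets of $(-1,1)$. Since $F$ is continuous on $[-1,1]$ and $cB_1\to0$, the assertions about $g$, $m$ and $\varepsilon_6$ follow.

Equilibrium states satisfy $\Psi'\ge-O(B)$, and hence (4.2). So $h=q\ln2+o(1)$, and $q=u/2+o(1)$ by Lemma 3. ∎

We now find where $F$ has more than one minimizer. Its second derivative is

$$F''=2t-8+12u+2\gamma u^{-3/2}.\tag{5.4}$$

This is strictly convex in $u$, with its minimum at $u_*=(\gamma/4)^{2/5}$.

If $\gamma\ge4$, then $F''$ increases with $|m|$ from the value $2(t+2+\gamma)$. Coexistence occurs only for $s=0$ and $t<-2-\gamma$. The order parameter vanishes continuously at the end of this line.

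Let $0<\gamma<4$, and define

$$m_*=\sqrt{1-(\gamma/4)^{2/5}},\qquad t_*=10m_*^2-6,\qquad s_*=8m_*^5 .\tag{5.5}$$

The minimum of (5.4) equals $2(t-t_*)$. For $t\ge t_*$, therefore, $F$ is strictly convex. For $t<t_*$, the set $I_t=\{m\ge0:F''<0\}$ is a single interval. It contains $m_*$ and grows as $t$ decreases.

Two nonnegative minimizers must lie on opposite sides of $I_t$. So at each $t$ there is at most one $s\ge0$ for which two of them exist.

Let $\varrho\in(0,1)$ solve $\varrho(1+\varrho)^2=\gamma$, and put

$$t_0=-(1+2\varrho+3\varrho^2),\qquad m_0=\sqrt{1-\varrho^2}.\tag{5.6}$$

At $s=0$, with $y=\sqrt{1-m^2}$, direct expansion gives

$$F(m)-F(0)=(1-y)(y-\varrho)^2(y+1+2\varrho)+(t-t_0)m^2 .$$

There are three cases.

- At $t=t_0$ and $s=0$, the minimizers are $0$ and $\pm m_0$. This is the triple point, and in particular $t_0<t_*$.
- For $t<t_0$ and $s=0$, all minimizers have $|m|\ge m_0$. The positive ones lie to the right of $I_t$, where $F$ is strictly convex, so there is exactly one pair $\pm m$. For $t\le t_0$ and $s>0$, the minimizer moves further to the right and is unique.
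- For $t_0<t<t_*$, the only minimizer at $s=0$ is $m=0$, but $F$ is not convex. Its convex envelope has one linear piece in $m>0$, with slope $s_w(t)>0$ and end points $m_1<m_*<m_2$.

Uniqueness makes $s_w$, $m_1$ and $m_2$ continuous in $t$. Differentiating $F(m_1)=F(m_2)$ gives

$$ds_w/dt=m_1+m_2>0 .\tag{5.7}$$

As $t\downarrow t_0$, the two minimizers stay apart, so $s_w\to0$. As $t\uparrow t_*$, both tend to $m_*$. The equation $F'(m_*)=0$ then gives $s_w\to s_*$.

The coexistence set of $F$ is thus a Y. Its stem is $\{s=0,\ t\le t_0\}$. Its arms are $s=\pm s_w(t)$ for $t_0<t<t_*$, and they end at the critical points $(t_*,\pm s_*)$.

**Theorem 3.** *Let $0<\gamma<4$. In the limit (5.1), the three-dimensional model (2.1) has the following properties.*

*(i) For all sufficiently small $\kappa$, there is a temperature at which three phases coexist at $\sigma_6=0$. Its reduced value tends to $t_0$, and the three order parameters tend to $0$ and $\pm m_0$. On any compact interval of $t<t_0$, the unstressed crystal is spontaneously polarized and strained for small $\kappa$.*

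*(ii) Over any compact subinterval of $(t_0,t_*)$, for all sufficiently small $\kappa$, there are two continuous lines of first order transitions. They converge uniformly to $s=\pm s_w(t)$. The coexisting order parameters converge to $\pm m_1(t)$ and $\pm m_2(t)$.*

*(iii) On any compact set that avoids the stem and the arms, all equilibrium values of $m$ converge uniformly to the unique minimizer of $F$.*

*For $\gamma\ge4$, statement (iii) holds with the half-line $\{s=0,\ t<-2-\gamma\}$ in place of the Y.*

*Proof.* Statement (iii), the last sentence of (i), and the case $\gamma\ge4$ follow from Theorem 2 and compactness.

For (ii), fix $t$ and consider the segment $|s-s_w(t)|\le\delta$, with $\delta$ small. For small $\kappa$, every equilibrium value of $m$ on this segment is close to $m_1$ or to $m_2$. Only the first kind occurs at the left end, and only the second at the right end.

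The two sets of $s$ admitting each kind are closed and cover the segment. They must therefore intersect, which gives a point of coexistence.

This point is unique. Indeed, the minimizing $\varepsilon_6$ in (2.1) is monotone in $\sigma_6$, while $c\varepsilon_6$ is close to the distinct values $Gm_1$ and $Gm_2$ in the two phases. The point has a closed graph as a function of $t$, so it is continuous in $t$.

All these choices are uniform on compact subintervals, and $\delta$ is arbitrary. Symmetry gives the second line.

For (i), apply the same connectedness argument to the segment $s=0$, $|t-t_0|\le\delta$, and use the symmetry. ∎

## 6 Discussion

In physical units, the limiting critical points are

$$T^*-T_{C0}\sim\frac{2T_1B_1}{\ln2}(t_*-t_0),\qquad|\sigma_6^*|\sim\frac{16\,c\,T_1B_1}{\bar v|G|}\Big[1-\Big(\frac\gamma4\Big)^{2/5}\Big]^{5/2},$$

where $T_{C0}$ is the transition temperature at zero stress. By (5.7), the limiting slope of an arm is

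$$\frac{dT_C}{d|\sigma_6|}=\frac{\bar v|G|}{c\,(m_1+m_2)\ln2}.$$

The jump of strain across an arm is asymptotically $|G|(m_2-m_1)/c$. The latent heat per group tends to $\frac12T_1(m_2^2-m_1^2)\ln2$.

The arms disappear at $\gamma=4$. The asymptotic tricritical condition is therefore

$$e^{-w/T_1}\sim\frac{\kappa^2}{\pi}\ln\frac1\kappa .\tag{6.1}$$

The potentials $\psi_6$ and $\delta_{s6}$ enter these results only through $G$. This is consistent with the difficulty of separating them by fitting, reported in [4]. The splittings $\delta_{a6}$ and $\delta_{16}$ do not enter at this order.

Let us compare with the cluster approximation. In its variational form it replaces $\varphi$ by the maximum of $H_4-2H_1-\langle E\rangle/T$. The maximum is over distributions on one group with all four spin means equal to $m$. Here $H_4$ is the entropy of that distribution and $H_1$ is the entropy of one spin.

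This functional equals the right side of (3.2), evaluated for one group, minus the mutual information $I$ of the two lower spins. Pinsker's inequality gives $q\le u/2+\sqrt{I/2}+r$. Moreover,

$$\tau\sqrt{I/2}-I=O(\tau^2),\qquad O(\tau\|\theta\|)-\tfrac12\|\theta\|^2\le O(\tau^2).$$

Using (3.3) with $\alpha=O(\tau)$, we obtain the upper bound in

$$\varphi^{\rm cl}=\frac{\delta_{s6}\varepsilon_6m}{T}+\frac{\tau u}2+2b\sqrt u+o(B).$$

The lower bound is attained by independent lower spins, $\theta=0$, and step 1 of the trial construction.

The cluster approximation thus omits exactly the term $Bu^2$. By Lemma 1, this term comes from the sum $\sum_jp_j$ of the probabilities that two directed walks meet again. The sum diverges logarithmically on the diamond lattice and converges on a tree.

The limiting cluster potential is $F+u^2$. Its second derivative, $2t+2\gamma u^{-3/2}$, increases with $|m|$ for every $\gamma>0$. It therefore gives a continuous transition at $t=-\gamma$ and no arms. For $0<\gamma<4$, Theorem 3 shows that this prediction is qualitatively wrong. For $\gamma\ge4$ the order is correct, but the true limiting transition lies at $t=-2-\gamma$.

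The results have three limitations.

- They are asymptotic. The values $\varepsilon=88.3$ K, $w=778$ K and $T=210.7$ K used in [4] give $\tau\approx0.27$, $b\approx0.025$ and $b/B\approx3.2$. This ratio lies in the first order range, but $L\approx1.3$ is not large. We make no numerical claim for the real crystal.
- Theorem 3 proves that any jump beyond the critical points tends to zero. It does not prove that the jump is exactly zero at fixed $\kappa$, and it gives no critical exponents at fixed $\kappa$.
- As in [4], the strain is homogeneous and the long-range interaction is a mean field.

## 7 Concluding remarks

We have determined the weak coupling thermodynamic potential of the piezoelectric proton ordering model on the diamond lattice, keeping ionized configurations and all four deformation potentials. The first order lines in the $T_C$–$\sigma_6$ plane, previously obtained numerically within the cluster approximation, are proved to exist in the lattice model. Their limiting end points are given by (5.5) and (5.6).

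In this limit the first order transition is produced by the closed loops of the hydrogen bond network, through the term $\tau^2\ln(1/\tau)(1-m^2)^2/4\pi$. The competition of this term with the ionized configurations sets the tricritical threshold (6.1).
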